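\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pD}{{}^{\mathfrak p}\mathrm{D}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{A Lefschetz theorem for tangency conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Rational curves with prescribed tangency}
Let $X$ be a smooth complex projective variety and $D\subset X$ a divisor. A family of rational curves that covers $X$ is stratified by the orders of contact of its members with $D$. This paper is about two questions on these strata: which are nonempty, and which are irreducible? At one extreme the strata parametrize affine lines in $X\smallsetminus D$. Others parametrize rational curves on the orbifolds obtained by taking roots of $D$.

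These are the geometric questions underlying Manin's conjecture for integral and Campana points over function fields \cite{CLT}. They are already difficult for a smooth hypersurface $D\subset\PP^n$ of degree $k$. A curve of degree $d$ may then be subjected to as many as $kd-1$ tangency conditions, far more than can be handled by interpolation of jets. For maximal tangency, the circle method gives an answer when $n$ is exponentially large in $k$ \cite{BS}.

Theorem~\ref{main} attaches an integer, the \emph{index}, to any collection of contact orders on any simple normal crossings pair. It shows that imposing these contact orders does not change the cohomology of the space of curves through a general point, in degrees up to the index minus three. For hypersurfaces it determines the exact range of irreducibility: if $n,k\geq2$, the curves through a general point form an irreducible family for every degree and all contact orders if and only if $k\leq n-1$. Earlier work is described in Section~\ref{sec:context}, and Section~\ref{sec:example} shows that the bounds are sharp.

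\subsection{Statement of the theorem}\label{sec:statement}
Our data consist of
\begin{itemize}
\item a smooth connected complex projective variety $X$,
\item a simple normal crossings divisor $D=D_1+\cdots+D_s$ on $X$,
\item the class $\beta\in H_2(X,\ZZ)$ of a family of nonconstant maps $\PP^1\to X$ whose images cover a dense subset of $X$,
\item an $s\times\ell$ matrix $\mu=(\mu_{ij})$ of nonnegative integers, with no zero column, such that $\sum_j\mu_{ij}=D_i\cdot\beta$ for every $i$, and
\item a general point $x\in X\smallsetminus D$.
\end{itemize}
Let $M(\beta)$ be the space of morphisms $f:\PP^1\to X$ of class $\beta$ with $f(\infty)=x$, and put
\[
M(\beta,\mu)=\Bigl\{(f,t_1,\ldots,t_\ell)\in M(\beta)\times\bbA^\ell\ \Bigm|\ f^*D_i=\sum_j\mu_{ij}[t_j]\text{ for all }i\Bigr\}.
\]
The points $t_j$ are allowed to coincide. The expected dimension of this space is
\[
e(\beta,\mu)=-(K_X+D)\cdot\beta+\ell .
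\]

Call a homology class \emph{rational} if it is a nonempty sum of classes of rational curves. A \emph{piece} of $(\beta,\mu)$ is a pair $(\gamma,J)$, where $\gamma$ is a rational class such that $\beta-\gamma$ is rational or zero, and $J\subset\{1,\ldots,\ell\}$ satisfies
\[
\sum_{j\in J}\mu_{ij}\geq D_i\cdot\gamma\qquad\text{for all }i.
\]
The \emph{index} of $(\beta,\mu)$ is
\[
\iota=\min_{(\gamma,J)}\ \bigl(-(K_X+D)\cdot\gamma+|J|\bigr),
\]
the minimum being taken over the finitely many pieces.

\begin{theorem}\label{main}
The space $M(\beta,\mu)$ is smooth of pure dimension $e(\beta,\mu)$ or empty, and the $t_j$ are distinct on a dense open subset. If $\iota\geq2$, the pullback
\[
H^q\bigl(M(\beta),\ZZ\bigr)\longrightarrow H^q\bigl(M(\beta,\mu),\ZZ\bigr)
\]
is bijective for $q\leq\iota-3$ and injective for $q=\iota-2$. In particular, the preimage in $M(\beta,\mu)$ of each component of $M(\beta)$ is nonempty if $\iota\geq2$, and irreducible if $\iota\geq3$.
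\end{theorem}

No generality is required of $X$ or $D$, and $\beta$ need not be large. The index can be bounded independently of $\beta$ once the contact orders are bounded.

\begin{corollary}\label{cor:orbifold}
Let $m_1,\ldots,m_s$ be positive integers and $\Delta=\sum(1-1/m_i)D_i$. Assume that $-(K_X+\Delta)\cdot C>2$ for every rational curve $C\subset X$. If $\sum_i\mu_{ij}/m_i\leq1$ for all $j$, then $M(\beta,\mu)\to M(\beta)$ induces a bijection on irreducible components.
\end{corollary}

Suppose for instance that $m_i$ divides $D_i\cdot\beta$ for all $i$, and take $(D_i\cdot\beta)/m_i$ points of contact order $m_i$ with $D_i$. The image of $M(\beta,\mu)$ then consists of the maps for which each $f^*D_i$ is divisible by $m_i$. These are the maps that lift to the root stack of $(X,\Delta)$, see \cite{Cadman}. By the corollary they form exactly one family inside each component of $M(\beta)$. If $X$ is a rational homogeneous space then $M(\beta)$ is irreducible \cite{Thomsen,KP}, so there is one family altogether.

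For projective space the numerical condition is also necessary.

\begin{corollary}\label{cor:hypersurface}
Let $D\subset\PP^n$ be any smooth hypersurface of degree $k$, with $n,k\geq2$, and let $m$ be a positive integer. The following are equivalent:
\begin{enumerate}
\item $M(d,\mu)$ is nonempty and irreducible for every $d\geq1$ and every partition $\mu$ of $kd$ into parts of size at most $m$;
\item $n+1-k+k/m>2$.
\end{enumerate}
In particular, $M(d,\mu)$ is nonempty and irreducible for all $d$ and all $\mu$ if and only if $k\leq n-1$.
\end{corollary}

\subsection{Conventions}\label{sec:conventions}

\subsubsection{Based maps}
We work over $\CC$, and cohomology refers to the classical topology. Fix an embedding $X\subset\PP^N$ with hyperplane class $H$, put $d=H\cdot\beta$, and choose a vector $\hat x\in\CC^{N+1}$ over $x$. Let $T$ be the coordinate on $\bbA^1=\PP^1\smallsetminus\{\infty\}$. Each $f\in M(\beta)$ is given by a unique vector of polynomials
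\begin{equation}\label{eq:g}
g(T)=\hat x\,T^d+a_1T^{d-1}+\cdots+a_d,\qquad a_1,\ldots,a_d\in\CC^{N+1},
\end{equation}
that vanishes at no point of $\bbA^1$. This identifies $M(\beta)$ with a closed subscheme of the open set of nowhere vanishing $g$ in $\bbA^{(N+1)d}$.

The dense open set in which $x$ must lie depends on $d$, and is specified in Lemma~\ref{lem:general}. We also use the notation $M(\beta_0)$ and $M(\beta_0,\nu)$ for other classes $\beta_0$ of degree at most $d$, including $\beta_0=0$. Only finitely many homology classes of degree at most $d$ are effective.

\subsubsection{Divisors of contact}
Put $r=D\cdot\beta$. Let $P\simeq\bbA^r$ be the space of $s$-tuples of monic polynomials in $T$ of degrees $D_1\cdot\beta,\ldots,D_s\cdot\beta$. Since $x\notin D$, each $f^*D_i$ is a divisor on $\bbA^1$, and we write $p_i(f)$ for its monic equation. We obtain morphisms
\begin{align*}
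p&:M(\beta)\to P, & p(f)&=\bigl(p_i(f)\bigr)_i,\\
p_\mu&:\bbA^\ell\to P, & p_\mu(t)&=\Bigl(\prod_j(T-t_j)^{\mu_{ij}}\Bigr)_i .
\end{align*}
The scheme structure on $M(\beta,\mu)$ is the one defined by $p(f)=p_\mu(t)$.

\subsection{Context}\label{sec:context}

Without tangency conditions, the components of spaces of rational curves are the subject of the geometric Manin conjecture \cite{LT}. For general hypersurfaces, irreducibility was proved by Harris, Roth and Starr \cite{HRS} in low degree, and by Riedl and Yang \cite{RY} whenever the Fano index is at least three. Browning and Vishe \cite{BV} treated all smooth hypersurfaces of very low degree by the circle method.

With tangency conditions, much of the attention has gone to existence. Affine lines were constructed by Keel and McKernan on surfaces \cite{KM}, and by Chen and Zhu on general log Fano complete intersections \cite{CZ1}. Recent preprints of Chen and Tseng establish logarithmic bend-and-break and the Campana rational connectedness of klt Fano orbifolds \cite{CT1,CT2}. Those results need no hypothesis on the index, but they do not allow the class and the contact orders to be prescribed at will.

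The irreducibility results known to us concern special pairs. Zahariuc \cite{Zahariuc} settled the case of a line in the plane, in every genus; these are the generalized Severi varieties of Caporaso and Harris \cite{CH}. Chen and Zhu \cite{CZ2} treated wonderful compactifications, and Chen, Lehmann and Tanimoto \cite{CLT} count $\bbA^1$-curves and Campana curves on toric varieties.

The work closest to Corollary~\ref{cor:hypersurface} is that of Browning and Sawin \cite{BS} on polynomial curves in a smooth affine hypersurface. If $D=\{F=0\}$, the maximally tangent curves are the images of polynomial curves in $\{F=1\}$. Their method needs a number of variables exponential in $k$. In that range it gives more than ours in two respects: it controls cohomology in a range of degrees growing with $d$, and its base point, which lies at infinity, is arbitrary.

\subsection{The cone of based maps}

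Our proof closes up $M(\beta)$ to an affine cone, by allowing the vector \eqref{eq:g} to have zeros. The tangency conditions become $r$ homogeneous equations. Although $r$ grows with the degree, the solutions that are not morphisms have codimension at least $\iota-1$, and a local Lefschetz theorem applies.

The ingredients have several sources. For flag varieties, cones of this kind, with their contracting action and their map to a space of divisors, are Drinfeld's zastava spaces \cite{FM}. Tangency loci were described as iterated zero loci by Gathmann \cite{Gathmann}, and in spaces of quasimaps by Battistella and Nabijou \cite{BN}. The technique of imposing contact conditions by base change from the universal pair $[\bbA^1/\Gm]$, of which diagram~\eqref{eq:square} is an elementary case, is used by Abramovich, Cadman and Wise \cite{ACW}. Lemma~\ref{lem:general} adapts the standard argument that curves through a general point are free \cite[II.3]{Kollar}. The Lefschetz theorem of the appendix is a variant of those of Grothendieck \cite{SGA2} and Hamm and L\^e \cite{HL}.

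\subsection{Fixed points of contact}

Integral points over $\CC(T)$ correspond to curves that meet $D$ only over a given finite subset of $\PP^1$. The method applies to these as well. Let $\Sigma=(\Sigma_1,\ldots,\Sigma_s)$ be any tuple of effective divisors on $\bbA^1$ with $\deg\Sigma_i=D_i\cdot\beta$. Write $M(\beta,\Sigma)$ for the fiber of $p$ over $\Sigma$, which consists of the $f$ with $f^*D_i=\Sigma_i$ for all $i$.

\begin{theorem}\label{fixed}
Let $\rho\geq1$ be an integer. Assume that $D\cdot C>0$ and $-(K_X+D)\cdot C\geq\rho$ for every rational curve $C\subset X$, and let $x$ be general, depending on $\Sigma$. Then $M(\beta,\Sigma)$ is smooth of pure dimension $-(K_X+D)\cdot\beta$, and it meets every component of $M(\beta)$. If $\rho\geq2$, its intersection with each component is irreducible.
\end{theorem}

Thus on a log Fano pair with ample boundary, every covering family of rational curves cuts out every tuple of divisors of the correct degrees.

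\subsection{Counterexample in index 2}\label{sec:example}

Lines already show that the range in Theorem~\ref{main} cannot be enlarged. Let $D=\{F=0\}\subset\PP^n$ be smooth of degree $k\geq2$, with $F(\hat x)=1$. Take $d=1$ and a partition $\mu=(\mu_1,\ldots,\mu_\ell)$ of $k$. There is only one piece, so $\iota=n+1-k+\ell$. Assume that $\iota\geq2$.

The space $M(1,\mu)$ consists of the $(a,t)\in\CC^{n+1}\times\CC^\ell$ with $a\notin\CC\hat x$ and
\[
F(T\hat x+a)=\prod_j(T-t_j)^{\mu_j}.
\]
Translating $T$ exhibits it as the product of $\bbA^1$ with the slice $\sum\mu_jt_j=0$. On this slice the coefficient of $T^{k-1}$ gives $dF_{\hat x}(a)=0$. By Euler's formula, $a\in\CC\hat x$ then forces $a=0$, and hence $t=0$. The other coefficients give homogeneous equations of degrees $2,\ldots,k$. The slice is therefore the punctured cone over a complete intersection
\[
Z\subset\PP^{n+\ell-2}\quad\text{of type }(2,3,\ldots,k),
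\]
which is smooth of dimension $\iota-2$ by the first assertion of Theorem~\ref{main}.

If $\iota=2$, then $M(1,\mu)$ has $k!$ components, although $M(1)$ is irreducible. If $\iota\geq3$ and $k\geq3$, then $H^{\iota-2}(M(1,\mu),\QQ)$ is the primitive middle cohomology of $Z$, which is nonzero. On the other hand $M(1)$ has the homotopy type of $S^{2n-1}$, and $\iota-2\leq n-1$.

We do not classify the components when $\iota\leq2$. Nor do we say anything about families of curves that fail to cover $X$.

\section{Method of proof}

\subsection{An affine cone}\label{sec:cone}

By definition we have a cartesian diagram
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
M(\beta,\mu)\ar[r]\ar[d] & M(\beta)\ar[d]^{p}\\
\bbA^\ell\ar[r]^{p_\mu} & P.
}}
\end{equation}
Embed $M(\beta)$ in $\bbA^{(N+1)d}\times P$ by $f\mapsto(g,p(f))$, and let $V$ be its closure, with the reduced structure. We write the points of $V$ as $(g,u)$, where $u=(u_1,\ldots,u_s)$. Suppose that $(g,u)\in V$ and that $g$ vanishes nowhere. Then $g$ defines a point $f$ of $M(\beta)$, and $u=p(f)$ by continuity. Thus $M(\beta)$ is the open subset of $V$ on which $g$ has no zero.

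Let $\lambda\in\Gm$ act by
\[
g(T)\mapsto\lambda^dg(T/\lambda),\qquad
u_i(T)\mapsto\lambda^{D_i\cdot\beta}u_i(T/\lambda),\qquad
t_j\mapsto\lambda t_j .
\]
All coordinates on $\bbA^{(N+1)d}\times P\times\bbA^\ell$ have positive weight. On $M(\beta)$ the action is by reparametrization, so it preserves $M(\beta)$ and $V$. Both $p$ and $p_\mu$ are equivariant.

We now replace $M(\beta)$ by $V$ in \eqref{eq:square}, and define
\[
W=\bigl\{(g,u,t)\in V\times\bbA^\ell\bigm| u=p_\mu(t)\bigr\}.
\]
This is the zero set in $V\times\bbA^\ell$ of $r$ homogeneous functions of positive weight. Its intersection with $M(\beta)\times\bbA^\ell$ is $M(\beta,\mu)$.

\subsection{Reduction of the main theorem to two dimension estimates}

We will prove the following two statements.

\begin{theorem}\label{smooth}
Let $x$ be general, let $H\cdot\beta_0\leq d$, and let $\nu$ be a matrix of contact orders for $\beta_0$. Then $M(\beta_0)$ and $M(\beta_0,\nu)$ are smooth, of pure dimensions $-K_X\cdot\beta_0$ and $e(\beta_0,\nu)$ when nonempty. The marked points are distinct on a dense open subset of $M(\beta_0,\nu)$.
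\end{theorem}

\begin{theorem}\label{boundary}
If $x$ is general and $\iota\geq1$, then
\[
\dim\bigl(W\smallsetminus M(\beta,\mu)\bigr)\leq e(\beta,\mu)-(\iota-1).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is part of Theorem~\ref{smooth}. For the second, apply Lemma~\ref{lem:lefschetz} to
\[
Y=V\times\bbA^\ell,\qquad U=M(\beta)\times\bbA^\ell,
\]
and $W$. The open set $U$ is smooth of pure dimension $a=-K_X\cdot\beta+\ell$, and $a-r=e(\beta,\mu)$. By Theorem~\ref{boundary} we may take $c=\iota-1$. Since $H^*(U,\ZZ)=H^*(M(\beta),\ZZ)$, this gives the assertion on cohomology. The last assertion is the case $q=0$, because the connected components of a smooth variety are irreducible.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:orbifold}]
For any piece $(\gamma,J)$ we have
\[
|J|\ \geq\ \sum_{j\in J}\sum_i\frac{\mu_{ij}}{m_i}\ \geq\ \sum_i\frac{D_i\cdot\gamma}{m_i}.
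\]
Hence $-(K_X+D)\cdot\gamma+|J|\geq-(K_X+\Delta)\cdot\gamma>2$. The left side is an integer, so $\iota\geq3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hypersurface}]
The space $M(d)$ is a nonempty open subset of an affine space, so (2) implies (1) by Corollary~\ref{cor:orbifold}. If (2) fails, put $\ell=k-n+1$. Then $k/m\leq\ell\leq k$, so $k$ has a partition $\mu$ into $\ell$ parts of size at most $m$. The index of $(1,\mu)$ is $2$, and $M(1,\mu)$ has $k!$ components by Section~\ref{sec:example}. Finally, (2) holds for all $m$ exactly when $k\leq n-1$.
\end{proof}

\section{The moduli spaces}

\subsection{The differential of the contact divisor}\label{sec:differential}

Let $f:\PP^1\to X$ be a morphism with $f(\infty)\notin D$, and abbreviate $p_i=p_i(f)$. The morphism $p$ is defined on the space of all such maps of a given class, whatever their value at $\infty$. The tangent space of its target at $p(f)$ consists of the tuples of polynomials of degrees less than $\deg p_i$. We identify it with
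\[
Q_f=\bigoplus_i\CC[T]/(p_i),
\]
which we also regard as a torsion sheaf on $\PP^1$, supported away from $\infty$.

Since $D$ has simple normal crossings, the map $T_X\to\bigoplus_i\cO_{D_i}(D_i)$ to the normal bundles is surjective. Trivialize $f^*\cO_X(D_i)$ over $\bbA^1$ so that its canonical section becomes $p_i$. We obtain a surjection of sheaves
\[
\delta:f^*T_X\longrightarrow Q_f .
\]
On global sections, $\delta$ is the differential of $p$. Indeed, along a first order deformation of $f$ the canonical section is a unit multiple of the deformed monic polynomial, and so the two have the same derivative modulo $p_i$.

For $b\in f^{-1}(D)$, put
\[
v_b=\Bigl(\ord_b(p_i)\,\frac{p_i}{T-b}\Bigr)_i\in Q_f,
\]
the $i$-th entry being zero when $p_i(b)\neq0$. This element is killed by $T-b$. Hence the linear span $Q'_f$ of the $v_b$ is a subsheaf of $Q_f$.

Suppose that $p(f)=p_\nu(t)$, where the $t_j$ need not be distinct. Then $f^{-1}(D)$ is the set of the $t_j$, and differentiating the definition of $p_\nu$ gives
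\begin{equation}\label{eq:collide}
dp_\nu\Bigl(\sum_{j:\,t_j=b}\frac{\partial}{\partial t_j}\Bigr)=-v_b .
\end{equation}
So the image of $dp_\nu$ contains $Q'_f$, and equals it when the $t_j$ are distinct.

\subsection{Curves through a general point}

\begin{lemma}\label{lem:general}
Fix a finite set $A\subset\bbA^1$. There is a dense open subset $X^\circ\subset X\smallsetminus D$ such that the following hold whenever $x\in X^\circ$, $H\cdot\beta_0\leq d$ and $f\in M(\beta_0)$.
\begin{enumerate}
\item The scheme $M(\beta_0)$ is smooth of dimension $-K_X\cdot\beta_0$ at $f$.
\item The map $T_fM(\beta_0)\to Q_f/Q'_f$ induced by $dp$ is surjective.
\item If $f^{-1}(D)\subset A$, then $dp:T_fM(\beta_0)\to Q_f$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\to X$ be any morphism of finite type. There is a dense open subset of $X$ over which the map on Zariski tangent spaces is surjective at every closed point of $R$. To see this, divide $R_{\mathrm{red}}$ into finitely many smooth locally closed subvarieties and apply generic smoothness to each.

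We apply this to evaluation at $\infty$ on two kinds of scheme. In both, $f$ ranges over the maps of a class of degree at most $d$ with $f(\infty)\notin D$.
\begin{itemize}
\item For each matrix $\nu$ of contact orders, take the scheme of pairs $(f,t)$ such that $p(f)=p_\nu(t)$ and the $t_j$ are distinct.
\item For each tuple of divisors supported on $A$, take the corresponding fiber of $p$.
\end{itemize}
There are finitely many such schemes. Let $X^\circ$ be the intersection of the resulting open sets with $X\smallsetminus D$.

Let $x\in X^\circ$ and $f\in M(\beta_0)$. Marking the points of $f^{-1}(D)$ makes $f$ a point of a scheme of the first kind. Put $E=\delta^{-1}(Q'_f)$. It is a locally free subsheaf of $f^*T_X$, equal to $f^*T_X$ near $\infty$. By Section~\ref{sec:differential}, the variation of $f$ along any tangent vector to that scheme lies in $H^0(E)$. Therefore $H^0(E)\to T_xX=E|_\infty$ is surjective. It follows that $E$ is a sum of line bundles of nonnegative degree, so $H^1(E(-\infty))=0$. Now use the exact sequence
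\[
0\to E(-\infty)\to f^*T_X(-\infty)\to Q_f/Q'_f\to0 .
\]
It gives $H^1(f^*T_X(-\infty))=0$, so $M(\beta_0)$ is smooth at $f$ of dimension $\chi(f^*T_X(-\infty))=-K_X\cdot\beta_0$ \cite[II.1.7]{Kollar}. It also shows that $T_fM(\beta_0)=H^0(f^*T_X(-\infty))$ surjects onto $Q_f/Q'_f$. This proves (1) and (2).

If $f^{-1}(D)\subset A$, then $f$ is a point of a scheme of the second kind. The same argument with $E=\ker\delta$ proves (3).
\end{proof}

The set $A$ plays no role until Section~\ref{sec:fixed}.

\subsection{Proof of Theorem~\ref{smooth}}

The assertion on $M(\beta_0)$ is Lemma~\ref{lem:general}~(1). Let $\nu$ have $\ell_0$ columns, and let $(f,t)\in M(\beta_0,\nu)$. By Lemma~\ref{lem:general}~(2) and \eqref{eq:collide}, the images of $dp$ and $dp_\nu$ together span $Q_f$. The fiber product $M(\beta_0,\nu)$ is therefore smooth at $(f,t)$, of dimension
\[
-K_X\cdot\beta_0+\ell_0-D\cdot\beta_0=e(\beta_0,\nu).
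\]
The locus where two given marked points coincide is $M(\beta_0,\nu')$, where $\nu'$ is obtained by replacing the corresponding columns by their sum. It is empty or of dimension $e(\beta_0,\nu)-1$, so it is nowhere dense. \qed

\section{Proof of Theorem~\ref{boundary}}

\subsection{Limits of based maps}

Let $(g,u)\in V$. Write $g=h\,g_0$, where $h\in\CC[T]$ is monic and the vector $g_0$ vanishes nowhere. The leading coefficient of $g_0$ is $\hat x$, so $g_0$ defines a map $f_0\in M(\beta_0)$ for some class $\beta_0$, possibly zero. The essential point is that $f_0$ still passes through $x$, so that Theorem~\ref{smooth} applies to it. Let $B$ be the set of roots of $h$.

\begin{lemma}\label{lem:limit}
There are rational classes $\gamma_b$, for $b\in B$, such that
\[
\beta=\beta_0+\sum_{b\in B}\gamma_b,\qquad
h=\prod_{b\in B}(T-b)^{H\cdot\gamma_b},
\]
and, for every $i$,
\begin{equation}\label{eq:limit}
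u_i=p_i(f_0)\prod_{b\in B}(T-b)^{D_i\cdot\gamma_b}.
\end{equation}
\end{lemma}

Note that the exponents in \eqref{eq:limit} may be negative.

\begin{proof}
Choose a smooth pointed curve $(S,0)$ and a morphism $S\to V$ that sends $0$ to $(g,u)$ and $S\smallsetminus\{0\}$ into $M(\beta)$. It gives a rational map $\PP^1\times S\dashrightarrow X$, regular outside $B\times\{0\}$. Resolve it by successively blowing up points over $B\times\{0\}$:
\[
\xymatrix{
& \mathcal{C}\ar[dl]_\pi\ar[dr]^\phi\\
\PP^1\times S\ar@{-->}[rr] && X.
}
\]
The fiber of $\mathcal C$ over $0$ is the divisor $C_0+\sum_{b\in B}E_b$. Here $C_0\simeq\PP^1$ is the strict transform of $\PP^1\times\{0\}$, on which $\phi$ restricts to $f_0$, and $E_b$ is an effective combination of the exceptional curves over $(b,0)$. Put $\gamma_b=\phi_*[E_b]$. Then $\beta=\beta_0+\sum\gamma_b$, and each $\gamma_b$ is rational or zero.

Let $G$ be an effective divisor on $X$ that does not contain $x$. Then $\phi^*G$ does not contain $C_0$, so $\pi_*\phi^*G$ does not contain $\PP^1\times\{0\}$. The projection formula, applied over each point of this fiber, gives
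\begin{equation}\label{eq:projection}
(\pi_*\phi^*G)\big|_{\PP^1\times\{0\}}=f_0^*G+\sum_{b\in B}(G\cdot\gamma_b)[b].
\end{equation}

Take $G=D_i$. The morphism $S\to V\to P$ provides a monic polynomial with coefficients in $\cO_S$ that specializes to $u_i$. Its divisor agrees with $\pi_*\phi^*D_i$ over $S\smallsetminus\{0\}$. Neither divisor contains the fiber over $0$, so they are equal, and \eqref{eq:projection} becomes \eqref{eq:limit}.

Next take for $G$ the section of $X$ by a linear form $L$ with $L(\hat x)=1$. In the same way, the left side of \eqref{eq:projection} is the divisor of $L(g)=h\,L(g_0)$. Hence $\ord_bh=H\cdot\gamma_b$. In particular $\gamma_b\neq0$.
\end{proof}

\subsection{The dimension count}

Let $(g,u,t)\in W\smallsetminus M(\beta,\mu)$, and keep the notation of Lemma~\ref{lem:limit}. The set $B$ is nonempty. For $b\in B$ put $J_b=\{j\mid t_j=b\}$. Since $u=p_\mu(t)$, equation \eqref{eq:limit} gives
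\[
\sum_{j\in J_b}\mu_{ij}=\ord_bp_i(f_0)+D_i\cdot\gamma_b\geq D_i\cdot\gamma_b .
\]
The class $\beta-\gamma_b$ is rational or zero. Thus $(\gamma_b,J_b)$ is a piece of $(\beta,\mu)$, and
\begin{equation}\label{eq:piece}
-(K_X+D)\cdot\gamma_b+|J_b|\geq\iota .
\end{equation}

Consider the finite set $\Gamma=B\cup\{t_1,\ldots,t_\ell\}\subset\bbA^1$. It contains $f_0^{-1}(D)$ by \eqref{eq:limit}, and
\begin{equation}\label{eq:points}
|\Gamma|\leq\ell-\sum_{b\in B}\bigl(|J_b|-1\bigr).
\end{equation}
Number the elements of $\Gamma$, and record the following discrete data:
\begin{itemize}
\item the class $\beta_0$;
\item which elements lie in $f_0^{-1}(D)$, and the matrix $\nu$ of contact orders of $f_0$ there;
\item which elements lie in $B$, and their classes $\gamma_b$;
\item for each $j$, the element that equals $t_j$.
\end{itemize}
There are finitely many possibilities for these data. Once they are fixed, $f_0$ and the elements of $\Gamma$ form a point of
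\[
M(\beta_0,\nu)\times\bbA^{|\Gamma|-|f_0^{-1}(D)|}.
\]
The triple $(g,u,t)$ is the image of this point under a morphism: the $t_j$ are among its coordinates, $u=p_\mu(t)$, and $g=g_0\prod(T-b)^{H\cdot\gamma_b}$. By Theorem~\ref{smooth} the displayed space has dimension $-(K_X+D)\cdot\beta_0+|\Gamma|$. Using \eqref{eq:points} and then \eqref{eq:piece}, we find
\begin{align*}
-(K_X+D)\cdot\beta_0+|\Gamma|
&\leq e(\beta,\mu)-\sum_{b\in B}\bigl(-(K_X+D)\cdot\gamma_b+|J_b|-1\bigr)\\
&\leq e(\beta,\mu)-|B|\,(\iota-1).
\end{align*}
Since $|B|\geq1$ and $\iota\geq1$, the theorem follows. \qed

\section{Proof of Theorem~\ref{fixed}}\label{sec:fixed}

\subsection{Scaling the divisor}

The fiber $M(\beta,\Sigma)$ is usually not invariant under $\Gm$, so we let $\Sigma$ move in the closure of its orbit. Write $\Sigma_i=\sum_j\mu_{ij}[\sigma_j]$, and apply Lemma~\ref{lem:general} with $A=\{0,\sigma_1,\ldots,\sigma_\ell\}$. By part (3) of that lemma, whenever $H\cdot\beta_0\leq d$ and $\Sigma'$ is supported on $A$, the space $M(\beta_0,\Sigma')$ is empty or smooth of pure dimension $-(K_X+D)\cdot\beta_0$. This includes the first assertion of the theorem.

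Put $Y=V\times\bbA^1$ and $U=M(\beta)\times\bbA^1$, where the coordinate $z$ on $\bbA^1$ has weight one. Define
\[
W'=\bigl\{(g,u,z)\in Y\bigm| u=p_\mu(z\sigma_1,\ldots,z\sigma_\ell)\bigr\}.
\]
It is cut out by $r$ homogeneous functions of positive weight. The action of $\Gm$ identifies the part of $W'$ over $z\neq0$ with $W'_1\times\Gm$, where $W'_z$ denotes the fiber over $z$.

By Lemma~\ref{lem:general}~(3), the morphism $p$ is smooth at the points of $W'_0\cap U$ and $W'_1\cap U$. By equivariance it is smooth at the points of every $W'_z\cap U$. Hence $z:W'\cap U\to\bbA^1$ is smooth. It follows that $M(\beta,\Sigma)\times\Gm$ is a dense open subset of the smooth variety $W'\cap U$. So the components of $M(\beta,\Sigma)$ correspond bijectively to those of $W'\cap U$, compatibly with the maps to $M(\beta)$.

\subsection{Conclusion}

Let $z\in\{0,1\}$ and $(g,u,z)\in W'\smallsetminus U$. The roots of the $u_i$ lie in $A$. Apply Lemma~\ref{lem:limit}. For each $b\in B$ we have
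\[
\sum_i\ord_bu_i\geq D\cdot\gamma_b>0,
\]
so $B\subset A$. By \eqref{eq:limit} we then have $f_0^{-1}(D)\subset A$ as well. There are thus finitely many possibilities for $h$, and $f_0$ lies in one of finitely many spaces $M(\beta_0,\Sigma')$ with $\Sigma'$ supported on $A$. As $B$ is nonempty, the dimension of such a space is
\[
-(K_X+D)\cdot\beta_0\leq-(K_X+D)\cdot\beta-\rho .
\]
With $a=\dim U=-K_X\cdot\beta+1$, we conclude that
\[
\dim(W'\smallsetminus U)\leq-(K_X+D)\cdot\beta+1-\rho=a-r-\rho .
\]
Lemma~\ref{lem:lefschetz} now applies with $c=\rho$. The map
\[
H^0(M(\beta),\ZZ)\to H^0(W'\cap U,\ZZ)
\]
is injective, and it is bijective if $\rho\geq2$. These are the remaining assertions. \qed

\appendix

\section{A Lefschetz theorem for cones}

\subsection{Perverse sheaves}
We use constructible complexes with coefficients in a field, and the middle perversity. We need the following facts from \cite[1.4.16, 4.0 and 4.1.3]{BBD}.
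\begin{enumerate}
\item[(a)] On a smooth variety of pure dimension $a$, the constant sheaf lies in $\pD^{\geq a}$.
\item[(b)] The category $\pD^{\geq m}$ is preserved by $j^*$ and $Rj_*$ for an open embedding $j$, and by $\kappa^!$ for a closed embedding $\kappa$.
\item[(c)] It is preserved by $j_!$ if the open embedding $j$ is an affine morphism.
\item[(d)] An object of $\pD^{\geq m}(Z)$ has no cohomology sheaves in degrees less than $m-\dim Z$.
\end{enumerate}

\subsection{Restriction to a subcone}

\begin{lemma}\label{lem:lefschetz}
Let $\Gm$ act linearly with positive weights on an affine space, and let $Y$ be a nonempty invariant closed subset. Let $U\subset Y$ be an invariant open subset that is smooth of pure dimension $a$. Let $W\subset Y$ be the zero set of $r$ homogeneous functions of positive weight, and assume that
\[
\dim(W\smallsetminus U)\leq a-r-c .
\]
Then $H^q(U,\ZZ)\to H^q(W\cap U,\ZZ)$ is bijective for $q\leq c-2$ and injective for $q=c-1$.
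\end{lemma}

\begin{proof}
The claim is that $H^q(U,W\cap U;\ZZ)=0$ for $q<c$. The homology of this pair is finitely generated, so by the universal coefficient theorem it suffices to prove the lemma with coefficients in an arbitrary field $\Bbbk$. Let $j:U\to Y$ be the inclusion, and put $\mathcal K=Rj_*\Bbbk$. By (a) and (b) it lies in $\pD^{\geq a}(Y)$.

\smallskip\noindent\textsc{Step 1.} We show that the restriction
\[
H^q(U,\Bbbk)=H^q(Y,\mathcal K)\longrightarrow H^q(W,\mathcal K|_W)
\]
is bijective for every $q$. Let $y_i$ be the coordinates, of weights $w_i$, and put $\|y\|=\sum|y_i|^{1/w_i}$. Let $L\subset Y$ be the locus $\|y\|=1$. The action of $\RR_{>0}$ identifies $Y\smallsetminus\{0\}$ with $L\times\RR_{>0}$, compatibly with the subsets $U$ and $W$. So away from the origin $\mathcal K$ is pulled back from $L$. Its cohomology over $\{0<\|y\|<\epsilon\}$ is therefore independent of $\epsilon\in(0,\infty]$. By excision the same holds over $\{\|y\|<\epsilon\}$. Letting $\epsilon$ tend to zero, we see that $H^q(Y,\mathcal K)$ maps isomorphically to the cohomology of the stalk at the origin. The origin lies in $W$, and the same argument applies to $\mathcal K|_W$. This proves the claim.

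\smallskip\noindent\textsc{Step 2.} We show that $\mathcal K|_W\in\pD^{\geq a-r}(W)$. Let $\kappa$ be the inclusion of the zero set of one function in any variety, and $j'$ the inclusion of its complement. For $\mathcal F\in\pD^{\geq m}$ we have a distinguished triangle
\[
\mathcal F\to\kappa_*\kappa^*\mathcal F\to j'_!\,j'^*\mathcal F[1]\to .
\]
Since $j'$ is affine, the third term lies in $\pD^{\geq m-1}$ by (c). Hence so does $\kappa^*\mathcal F$. Apply this $r$ times.

\smallskip\noindent\textsc{Step 3.} Let $\kappa$ now be the inclusion of $Z=W\smallsetminus U$ in $W$. By Step~2 and (b), we have $\kappa^!(\mathcal K|_W)\in\pD^{\geq a-r}(Z)$. By (d) and the hypothesis on $\dim Z$, this complex has no cohomology sheaves in degrees less than $c$. Therefore $H^q_Z(W,\mathcal K|_W)=0$ for $q<c$. The lemma follows from Step~1 and the exact sequence
\[
H^q_Z(W,\mathcal K|_W)\to H^q(W,\mathcal K|_W)\to H^q(W\cap U,\Bbbk)\to H^{q+1}_Z(W,\mathcal K|_W).
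\qedhere
\]
\end{proof}

\section{Notation index}

\begin{center}
\begin{tabular}{lll}
$M(\beta)$ & maps of class $\beta$ sending $\infty$ to $x$ & \ref{sec:statement}\\
$M(\beta,\mu)$ & the same, with marked contact orders $\mu$ & \ref{sec:statement}\\
$e(\beta,\mu)$, $\iota$ & expected dimension and index & \ref{sec:statement}\\
$d$, $r$ & the degrees $H\cdot\beta$ and $D\cdot\beta$ & \ref{sec:conventions}\\
$P$, $p$, $p_\mu$ & the space of divisors and the maps to it & \ref{sec:conventions}\\
$V$, $W$ & cones containing $M(\beta)$ and $M(\beta,\mu)$ & \ref{sec:cone}\\
$Q_f$, $Q'_f$ & tangent space to $P$, and the span of the $v_b$ & \ref{sec:differential}
\end{tabular}
\end{center}

\begin{thebibliography}{ACW17}

\bibitem[ACW17]{ACW} D.~Abramovich, C.~Cadman, and J.~Wise, \emph{Relative and orbifold Gromov--Witten invariants}, Algebr. Geom. \textbf{4} (2017), 472--500.

\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

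\bibitem[BN21]{BN} L.~Battistella and N.~Nabijou, \emph{Relative quasimaps and mirror formulae}, Int. Math. Res. Not. IMRN (2021), no.~10, 7885--7931.

\bibitem[BS20]{BS} T.~Browning and W.~Sawin, \emph{A geometric version of the circle method}, Ann. of Math. (2) \textbf{191} (2020), 893--948.

\bibitem[BV17]{BV} T.~Browning and P.~Vishe, \emph{Rational curves on smooth hypersurfaces of low degree}, Algebra Number Theory \textbf{11} (2017), 1657--1675.

\bibitem[Cad07]{Cadman} C.~Cadman, \emph{Using stacks to impose tangency conditions on curves}, Amer. J. Math. \textbf{129} (2007), 405--427.

\bibitem[CH98]{CH} L.~Caporaso and J.~Harris, \emph{Counting plane curves of any genus}, Invent. Math. \textbf{131} (1998), 345--392.

\bibitem[CLT26]{CLT} Q.~Chen, B.~Lehmann, and S.~Tanimoto, \emph{Manin's conjecture for semi-integral curves and $\bbA^1$-connectedness}, arXiv:2605.19898.

\bibitem[CT26a]{CT1} J.-C. Chen and H.-H. Tseng, \emph{On rational curves relative to a divisor}, arXiv:2611.05809.

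\bibitem[CT26b]{CT2} J.-C. Chen and H.-H. Tseng, \emph{Rational curves on Campana orbifolds}, arXiv:2611.15191.

\bibitem[CZ14]{CZ1} Q.~Chen and Y.~Zhu, \emph{Very free curves on Fano complete intersections}, Algebr. Geom. \textbf{1} (2014), 558--572.

\bibitem[CZ16]{CZ2} Q.~Chen and Y.~Zhu, \emph{On the irreducibility of the space of genus zero stable log maps to wonderful compactifications}, Int. Math. Res. Not. IMRN (2016), no.~10, 3029--3050.

\bibitem[FM99]{FM} M.~Finkelberg and I.~Mirkovi\'c, \emph{Semi-infinite flags. I. Case of global curve $\PP^1$}, Amer. Math. Soc. Transl. Ser.~2 \textbf{194} (1999), 81--112.

\bibitem[Gat02]{Gathmann} A.~Gathmann, \emph{Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}, Duke Math. J. \textbf{115} (2002), 171--203.

\bibitem[Gro68]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)}, North-Holland, 1968.

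\bibitem[HL90]{HL} H.~Hamm and L\^e D.~T., \emph{Rectified homotopical depth and Grothendieck conjectures}, The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990, 311--351.

\bibitem[HRS04]{HRS} J.~Harris, M.~Roth, and J.~Starr, \emph{Rational curves on hypersurfaces of low degree}, J. Reine Angew. Math. \textbf{571} (2004), 73--106.

\bibitem[KM99]{KM} S.~Keel and J.~McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no.~669.

\bibitem[Kol96]{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KP01]{KP} B.~Kim and R.~Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001, 187--201.

\bibitem[LT19]{LT} B.~Lehmann and S.~Tanimoto, \emph{Geometric Manin's conjecture and rational curves}, Compos. Math. \textbf{155} (2019), 833--862.

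\bibitem[RY19]{RY} E.~Riedl and D.~Yang, \emph{Kontsevich spaces of rational curves on Fano hypersurfaces}, J. Reine Angew. Math. \textbf{748} (2019), 207--225.

\bibitem[Tho98]{Thomsen} J.~F. Thomsen, \emph{Irreducibility of $\overline M_{0,n}(G/P,\beta)$}, Internat. J. Math. \textbf{9} (1998), 367--376.

\bibitem[Zah19]{Zahariuc} A.~Zahariuc, \emph{The irreducibility of the generalized Severi varieties}, Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 1431--1463.

\end{thebibliography}

\end{document}
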